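\documentclass[pra,notitlepage,nofootinbib,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ca}{\mathcal{C}}

\begin{document}

\title{Final Boundary Conditions and the Information Content of Classical Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical fields constrained by both initial and final boundary conditions are contextual, and so escape the usual arguments against realistic accounts of quantum phenomena. This paper determines how far they escape. A Gaussian field model is constructed for every pure state and every measurement of a $d$-level system. It exceeds no Born probability by more than $\delta$, and for $\delta\ge 1/d$ it carries only $O((d/\delta^2)^{1/3})$ bits between the boundaries. For small $\delta$ in this range, no model with non-negative weights that factorize across a time slice can do better. Models with only initial conditions need order $\min\{d,\sqrt d/\delta\}$ bits, up to a logarithm. For complete measurements reproduced to a small fixed total-variation error, order $d$ bits are needed even with final conditions. Final boundary conditions therefore give a provable saving, but cannot remove the exponential growth associated with configuration space.
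\end{abstract}

\maketitle

\section{Introduction}

A realistic account of a quantum experiment has to say what exists between the preparation and the measurement. If that intermediate reality is governed by initial boundary conditions (IBCs) alone, it must be ready for every measurement that might later be chosen, and it is known to be very large as a result. A final boundary condition (FBC) appears to offer relief, since a system constrained by its next measurement only has to be ready for that one.

Wharton \cite{Wharton10} developed this idea for classical fields, taking his cue from the two-time structure of Hamilton's principle. His main conclusion was that such fields are contextual, so that the standard no-go theorems do not apply to them. He further argued that they would not need to live in configuration space. These conclusions were qualitative. Knowing that an assumption of a theorem fails does not tell us how much of the theorem survives.

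The aim here is to settle that question for experiments consisting of one preparation and one measurement. An explicit classical field, subject to an IBC and an FBC, will be shown to reproduce the Born rule while carrying less information than \textit{any} model with only IBCs. A matching lower bound will then show that this field is optimal, up to a constant factor, in the whole class of two-time models defined below.

\section{Motivating a Capacity}

Let a $d$-level system be prepared in a pure state $\psi$ and then measured with effects $M=(E_1,\dots,E_m)$, where $E_k\ge0$ and $\sum_kE_k=I$. The Born probabilities are $p_k=\langle\psi,E_k\psi\rangle$. Suppose that classical histories are assigned products of non-negative local weights, and let $\lambda$ be the field on a time slice between the two boundaries. Integrating out the earlier and later variables leaves
\begin{equation}\label{eq:model}
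P(k,d\lambda\,|\,\psi,M)=\frac{a(\psi,\lambda)\,b(M,k,\lambda)\,\pi(d\lambda)}{Z(\psi,M)},
\end{equation}
with measurable $a,b\ge0$ and a normalization $0<Z<\infty$. This is the general form identified by Argaman \cite{Argaman} for spacetime-local Gibbs fields, and anything of this form will be called a \textit{two-time model}. The distribution of $\lambda$ generally depends on the later setting $M$, which is the contextuality of \cite{Wharton10}. The \textit{IBC-only} models are the special case $\int a\,d\pi=1$, $\sum_kb=1$.

With no limit on $\lambda$, exact models are trivial; one can simply take $\lambda=\psi$. Counting real variables does not help, since one real number of unlimited precision can encode any state. Let us therefore say that a model has \textit{capacity} at most $\Ca$ if it can be written with $\pi$ a probability measure and
\begin{equation}\label{eq:cap}
a(\psi,\lambda)\sum_kb(M,k,\lambda)\le e^{\Ca}Z(\psi,M)
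\end{equation}
for all arguments. A field with $N$ distinguishable configurations on the slice has capacity at most $\ln N$. Continuous lattice fields are also covered. If the slice variables enter $\nu$ local weights, each between $e^{-u}$ and $1$, then their density given all other variables is at most $e^{u\nu}$, so the capacity is at most $u\nu$.

Call a model \textit{$\delta$-accurate} if $P(k|\psi,M)\le p_k+\delta$ for all $\psi$, $M$ and $k$. One may think of $\delta$ as the dark-count probability of a detector. For a yes/no measurement this says that both probabilities are correct to within $\delta$. For $m$ outcomes it bounds the total-variation error by $m\delta$.

Much is known about the IBC-only case. Hardy \cite{Hardy} and Montina \cite{Montina} showed that exact models need large state spaces, Montina noting that giving up causality might avoid his bound. For yes/no measurements at fixed error, order $\sqrt d$ bits are sufficient \cite{Raz} and necessary \cite{GKKRW}. With two-way communication, Klartag and Regev \cite{KR} proved a lower bound of order $d^{1/3}$, which Wang \cite{Wang} recently raised to $\sqrt d$. For complete measurements Montanaro \cite{Montanaro} proved that order $d$ bits are needed. All of these theorems concern normalized, step-by-step processes. Equation (\ref{eq:model}) instead resembles a postselected protocol with no floor on its acceptance probability \cite{GPW}, so they do not apply to it.

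On the two-time side, the literature consists mainly of models for particular systems. These include Schulman's single spin \cite{Schulman}, its extensions to maximally entangled pairs and GHZ states \cite{WA,Neder}, and Wharton's classical fields in simple interferometers \cite{Wharton18}. It has also been argued that general quantum circuits might be underpinned by variables that grow only linearly with the number of qubits \cite{Circuits}.

The results of this paper are as follows. Here and below, $c$ and $C$ are positive universal constants whose values may change, and $d$ exceeds a universal constant. In (A)--(C), $1/d\le\delta\le1/1200$.
\begin{itemize}
\item[(A)] \textit{There is a $\delta$-accurate two-time model of capacity at most $80(d/\delta^2)^{1/3}$.}
\item[(B)] \textit{Every $\delta$-accurate two-time model has capacity at least $c(d/\delta^2)^{1/3}$, even if accuracy is required only for projective yes/no measurements.}
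\item[(C)] \textit{Every $\delta$-accurate IBC-only model has capacity at least}
\[
c\min\left\{d,\ \frac{\sqrt d}{\delta\sqrt{\ln(1/\delta)}}\right\}.
\]
\item[(D)] \textit{Every two-time model with total-variation error at most $1/100$, for all states and all orthonormal measurement bases, has capacity at least $cd$. This order is attained.}
\end{itemize}
The optimal two-time capacity is thus $\Theta((d/\delta^2)^{1/3})$. At fixed $\delta$ the FBC lowers the cost from $d^{1/2}$ to $d^{1/3}$. At $\delta=d^{-1/2}$ it lowers the cost from nearly $d$ to $d^{2/3}$.

\section{The Case for Gaussian Fields}

Consider $d$ modes of a free classical field, such as a Klein--Gordon field in a cavity, with complex amplitudes $g\in\mathbb C^d$. Take $\pi$ to be the standard complex Gaussian measure $\gamma$, with density proportional to $e^{-|g|^2}$. This represents a background of zero-point noise. Between the boundaries the field obeys its classical equation. In a passive linear device this multiplies $g$ by a unitary matrix, which preserves $\gamma$ and can be absorbed into the effects $E_k$.

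Fix $0<\delta\le1$ and put
\begin{equation}
S=2/\delta,\qquad w=2S+2(dS^2)^{1/3}.
\end{equation}
The IBC displaces the noise by a signal $\sqrt w\,\psi$:
\begin{equation}
a(\psi,g)=\exp\left(2\sqrt w\,\mathrm{Re}\langle\psi,g\rangle-w\right).
\end{equation}
The FBC damps the field. For a matrix $0\le B\le SI$, write $X=B/w$, so that $0\le X\le I/2$, and define
\begin{equation}
b_B(g)=\det(I-X)^{-1}\exp\left(-\langle g,X(I-X)^{-1}g\rangle\right).
\end{equation}
Then $b_B\gamma$ is the centered Gaussian probability measure with covariance $I-X$. Its moment generating function gives
\begin{equation}\label{eq:bingham}
\int a\,b_B\,d\gamma=e^{-w}e^{w\langle\psi,(I-X)\psi\rangle}=e^{-\langle\psi,B\psi\rangle}.
\end{equation}

The outcome $k$ is associated with damping in every detector that does \textit{not} fire, each by an unknown amount $s_l\in[0,S]$:
\begin{equation}\label{eq:FBC}
b(M,k,g)=\int_{[0,S]^{m-1}}b_{B(s)}(g)\,ds,\qquad B(s)=\sum_{l\ne k}s_lE_l\le SI.
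\end{equation}
By (\ref{eq:bingham}), the total weight of this outcome is $\prod_{l\ne k}q_l^{-1}$, where
\begin{equation}
q_l=\frac{p_l}{1-e^{-Sp_l}}=p_l+\frac{p_l}{e^{Sp_l}-1}\in\left[p_l,\ p_l+\frac1S\right],
\end{equation}
with $q_l=1/S$ when $p_l=0$. The product over \textit{all} $l$ cancels on normalizing. Since $\sum_lq_l\ge1$,
\begin{equation}\label{eq:Born}
P(k|\psi,M)=\frac{q_k}{\sum_lq_l}\le p_k+\frac1S .
\end{equation}
The Born rule is recovered as $S\to\infty$, for any measurement in any dimension.

For a projective measurement, (\ref{eq:FBC}) is a product over the silent detectors, and each factor depends only on the intensity $|E_lg|^2$ which that detector receives. For a single particle this is therefore a field in ordinary space. It is also visibly contextual: given $s$, the mean field is $\sqrt w(I-X)\psi$, which depends on the later measurement. Several ingredients have precedents. For two outcomes the inverse weights $1/p_l$ are those of Schulman's model \cite{Schulman,WA}. Background fields constrained at both ends appear in \cite{Wharton18}, and a faint signal in a random vector is the basis of Raz's protocol \cite{Raz}.

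To bound the capacity, it is only necessary to cap the rare large values of the weights. The function $f=a\,b_B\,e^{\langle\psi,B\psi\rangle}$ is the density, relative to $\gamma$, of the Gaussian with mean $z=\sqrt w(I-X)\psi$ and covariance $I-X$. In an eigenbasis of $X$, with eigenvalues $x_i$, a Gaussian integral gives
\begin{equation}
\int f^2d\gamma=\prod_i\frac{e^{2|z_i|^2/(1+x_i)}}{1-x_i^2}\le\exp\left(2w+\frac{2dS^2}{w^2}\right)\le e^{3w}.
\end{equation}
Both $a$ and $b_B$ have mean one under $\gamma$, so each exceeds $e^{5w}$ with $\gamma$-probability at most $e^{-5w}$. By the Cauchy--Schwarz inequality, each does so with probability at most $e^{-w}$ under $f\gamma$.

Now replace $a$ and $b_B$ by $\min(a,e^{5w})$ and $\min(b_B,e^{5w})$. Every integral (\ref{eq:bingham}) is multiplied by a factor between $1-2e^{-w}$ and $1$. This raises the bound (\ref{eq:Born}) by at most $4e^{-w}\le1/S$, so the capped model is $\delta$-accurate. It also satisfies
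\[
a\sum_kb\le e^{10w}mS^{m-1},\qquad Z\ge\tfrac12e^{-S}mS^{m-1},
\]
so its capacity is at most $11w$. When $\delta\ge1/d$ one has $1/\delta\le(d/\delta^2)^{1/3}$, and $11w\le80(d/\delta^2)^{1/3}$. This proves (A). Taking $\delta=1/(100d)$ gives total-variation error at most $1/100$ on all bases with capacity $O(d)$, as claimed in (D).

The exponent has a simple interpretation. A probability $\delta$ corresponds to a signal intensity $w\delta$, against intensity fluctuations of size $\sqrt d$. An ordinary detector needs $w\delta\sim\sqrt d$. An FBC can afford to select fluctuations of $\sqrt w$ standard deviations, and needs only $w^{3/2}\delta\sim\sqrt d$. For fixed $\delta$, the same balance appears in the spherical-cap example of Klartag and Regev \cite{KR}.

\section{Geometric Consequences: Smoothness near a Forbidden Outcome}

The lower bounds (B) and (C) rest on one fact: weights of limited information content cannot vanish sharply where quantum theory forbids an outcome.

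Put $n=\lfloor d/3\rfloor$ and work in $\mathbb R^{3n}\subset\mathbb C^d$. Let $H$ be a uniformly random subspace of dimension $2n$, and $V$ its orthogonal complement in $\mathbb R^{3n}$. Write $\sigma_H$ for the average over the unit sphere of $H$, and $\Delta$ for the Laplacian on $S^{3n-1}$. For functions $\alpha(x)$ on this sphere and $\beta(H)$ on subspaces, define
\begin{equation}
[\alpha,\beta]=\E\,\beta(H)\sigma_H(\alpha),\qquad R(t)=[e^{t\Delta}\alpha,\beta].
\end{equation}
Equivalently, $R(t)$ is the mean of $\alpha(x)\beta(H)$ under the distribution $\mathcal D_t$ in which $x$ starts uniformly on the sphere of $H$ and diffuses for time $t$. Bars will denote uniform averages.

\textit{There are universal constants $c_1,C_1>0$ with the following property. Let $\alpha,\beta$ be measurable with values in $[0,1]$, let $L,L'$ be integers in $[1,c_1n]$, and put $\rho=e^{-L}\bar\beta+e^{-L'}\bar\alpha+e^{-L-L'}$. Then for all $t\ge0$,}
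\begin{equation}\label{eq:smooth}
\left|\ln\frac{R(t)+\rho}{R(0)+\rho}\right|\le C_1\,t\,L\sqrt{nL'} .
\end{equation}

The sampling theorem of \cite{KR} covers $L$ and $L'$ up to order $n^{1/3}$, where the total variation of $\ln R$ stays bounded. Here they may be of order $n$, and it is the \textit{rate} of variation that is controlled. The first step below adapts the equator estimate of \cite{KR}. A random splitting of $H$ then takes the place of their martingale argument.

Two standard facts will be used. A spherical harmonic $Y$ of degree $k$ satisfies $\|Y\|_q\le(q-1)^{k/2}\|Y\|_2$ for $q\ge2$ \cite{Beckner}. A $\kappa$-Lipschitz function on $SO(n)$ or $S^{n-1}$, with the Hilbert--Schmidt or Euclidean distance, differs from its mean by more than $s$ with probability at most $2e^{-cns^2/\kappa^2}$ \cite{Meckes}.

Notice that $R(t)+\rho$ is just $R(t)$ computed with $\alpha+e^{-L}$ and $\beta+e^{-L'}$. Diffusion makes $\alpha$ smooth and preserves its bounds. Also $R$ is continuous at $t=0$, since $x$ is uniformly distributed and $e^{t\Delta}\alpha\to\alpha$ in $L^1$. It therefore suffices to prove
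\begin{equation}\label{eq:rate}
|[\Delta\alpha,\beta]|\le C_1L\sqrt{nL'}\,[\alpha,\beta]
\end{equation}
for smooth $\alpha$ with $e^{-L}\le\alpha\le2$, and $\beta$ with $e^{-L'}\le\beta\le2$.

\textit{Equators.} Let $f$ be a smooth function on $S^n$ with $e^{-L}\le f\le2$. Let $\mathcal Ff(e)$ be its average over the equator $e^\perp$, and $\Delta_n$ the Laplacian of $S^n$. The first step is to show
\begin{equation}\label{eq:funk}
\|\mathcal F\Delta_nf\|_2\le CL\bar f .
\end{equation}
By the Funk--Hecke formula, $\mathcal F\Delta_n$ annihilates constants and odd harmonics. On harmonics of degree $2\ell$ its eigenvalue has modulus
\[
\kappa_\ell=2\ell(2\ell+n-1)\prod_{i=0}^{\ell-1}\frac{2i+1}{n+2i}.
\]
One has $\kappa_\ell\le4\ell n(2\ell/n)^\ell$ when $2\ell\le n$. For $n\ge6$ the sequence is non-increasing, because
\[
\frac{\kappa_{\ell+1}}{\kappa_\ell}=\frac{(\ell+1)(2\ell+1)(2\ell+n+1)}{\ell(2\ell+n-1)(2\ell+n)}\le1 .
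\]
Let $f_{2\ell}$ be the component of $f$ of degree $2\ell$. For conjugate exponents $q\ge2$ and $q'$, the bounds on $f$ give $\|f\|_{q'}\le2e^{L/q}\bar f$. H\"older's inequality and the first standard fact then give
\[
\|f_{2\ell}\|_2\le2(q-1)^\ell e^{L/q}\bar f .
\]
For $\ell\le L$ choose $q=1+L/\ell$. With $y=2eL/n$, which is at most $1/2$ if $c_1$ is small, this yields $\kappa_\ell\|f_{2\ell}\|_2\le8\ell ny^\ell\bar f$. These terms sum to at most $32ny\bar f$. By orthogonality, the degrees with $\ell>L$ together contribute at most
\[
\kappa_L\|f\|_2\le2\kappa_Le^{L/2}\bar f\le8Lny^L\bar f\le8ny\bar f .
\]
This proves (\ref{eq:funk}).

\textit{Splitting $H$.} For an $n$-dimensional subspace $J$, define a quadratic form on $J^\perp$ by
\[
A_J(e)=\sigma_J\big(\mathrm{Hess}\,\alpha\,(e,e)\big),
\]
using the Hessian of the sphere. Suppose $e$ is a unit vector, $K=J\oplus\mathbb Re$, and $f$ is the restriction of $\alpha$ to the sphere of $K$. Then $A_J(e)=\mathcal F\Delta_nf(e)$, since the part of the Laplacian tangent to the equator averages to zero over it.

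Given $H$, choose $J\subset H$ uniformly, and write $H=J\oplus J'$ orthogonally. Choosing also a uniform unit vector $e\in J'$ is the same as choosing a uniform $(n+1)$-dimensional $K\subset H$ and then a uniform unit vector $e\in K$. Let $\varphi$ be the average of $|A_J(e)|$ over unit vectors $e\in J'$. Applying (\ref{eq:funk}) in each $K$, and noting that $\mathcal F\Delta_nf$ has mean zero, one finds
\begin{equation}\label{eq:phi}
\E[\varphi\,|\,H]\le CL\,\sigma_H(\alpha),\qquad \E[\tr_{J'}A_J\,|\,H]=0 .
\end{equation}
Similarly, the part of $\Delta\alpha$ tangent to the sphere of $H$ averages to zero, so $\sigma_H(\Delta\alpha)=\E[\tr_VA_J\,|\,H]$. Therefore
\begin{equation}\label{eq:D}
[\Delta\alpha,\beta]=\E\,\beta(H)D,\qquad D=\tr_VA_J-\tr_{J'}A_J .
\end{equation}

\textit{Conditioning on $J$.} Now reverse the order of the choices and hold $J$ fixed. Then $A=A_J$ is a fixed symmetric matrix on the $2n$-dimensional space $J^\perp$, which may be assumed nonzero. The splitting $J^\perp=J'\oplus V$ is the image of a fixed splitting under a uniform $O\in SO(2n)$. All expectations in this step are over $O$, and $|A|$ is the Hilbert--Schmidt norm.

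The function $D$ has mean zero and is $4|A|$-Lipschitz in $O$. Concentration gives $\E[|D|;|D|>\tau]\le\tau e^{-L'}$ for $\tau=C|A|\sqrt{L'/n}$. Since $e^{-L'}\le\beta\le2$,
\begin{equation}\label{eq:bD}
|\E\beta D|\le3\tau\,\E\beta .
\end{equation}

It remains to compare $|A|$ with $\varphi$. For a symmetric matrix $G$ on $\mathbb R^r$ and a uniform unit vector $e$,
\begin{equation}\label{eq:quad}
\E\,G(e)^2=\frac{(\tr G)^2+2|G|^2}{r(r+2)} .
\end{equation}
A quadratic form is a sum of harmonics of degrees $0$ and $2$, so its $L^4$ norm is at most four times its $L^2$ norm. By H\"older's inequality its $L^1$ norm is then comparable to its $L^2$ norm. Taking $r=2n$ gives $\E\varphi\ge c|A|/n$.

If $O$ is changed to $O'$, the compression of $O^TAO$ to the fixed $n$-dimensional subspace changes by a matrix $G$ with $|G|$ and $|\tr G|$ both at most $2|A||O-O'|$. By (\ref{eq:quad}) with $r=n$, the function $\varphi$ is $5|A|/n$-Lipschitz. Hence $\varphi<\frac12\E\varphi$ with probability at most $2e^{-cn}$, which is below $\frac12e^{-L'}\le\frac12\E\beta$ by a further factor of two if $c_1$ is small. As $\beta\le2$, it follows that
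\[
\E\beta\varphi\ge\tfrac14\,\E\beta\,\E\varphi\ge c\,\frac{|A|}{n}\,\E\beta .
\]
Combining this with (\ref{eq:bD}) gives $|\E\beta D|\le C\sqrt{nL'}\,\E\beta\varphi$. Averaging over $J$, and using (\ref{eq:D}) and (\ref{eq:phi}), proves (\ref{eq:rate}) and hence (\ref{eq:smooth}).

\section{Quantitative Consequences: Three Lower Bounds}

Regard a pair $(x,H)$ as an experiment in which the state $x$ is prepared and tested with the projector onto the complex span of $V$. The Born probability of ``yes'' is $p=|P_Vx|^2$. Under $\mathcal D_0$ it is zero. Put
\[
T=20\delta/n,
\]
so that $60nT\le1$. Under $\mathcal D_T$ the probability is almost never below $20\delta$:
\begin{equation}\label{eq:tail}
\mathcal D_T(p\le20\delta)\le(e/4)^{n/5}\le e^{-n/13}.
\end{equation}
To see this, use $\Delta p=2n-6np$ and $|\nabla p|^2=4p(1-p)$. For $y=10T-5t$ and $u=y^{-2n/5}e^{-p/y}$, they give
\[
(\partial_t+\Delta)u\le u\,p\,(6ny-1)/y^2\le0\qquad(0\le t\le T).
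\]
So the mean of $u$ under $\mathcal D_t$ does not increase. Thus $\E e^{-p/(5T)}\le2^{-2n/5}$ at time $T$, and Markov's inequality gives (\ref{eq:tail}).

\textit{Models with only IBCs.} Suppose such a model is $\delta$-accurate and has capacity at most $\Ca$, so that $a\le e^{\Ca}$. Take $L'=\lceil\ln(1/\delta)\rceil$ and $L=\lceil\Ca\rceil+L'+1$. If $L>c_1n$, then $\Ca\ge cd$ and there is nothing to prove.

Otherwise apply (\ref{eq:smooth}) to $\alpha=e^{-\Ca}a(\cdot,\lambda)$ and $\beta=b(\cdot,\mathrm{yes},\lambda)$, and integrate against $e^{\Ca}\pi(d\lambda)$. The integral of $R(t)$ is the mean probability $F(t)$ of ``yes'' under $\mathcal D_t$. The integral of $\rho$ is at most $2e^{\Ca-L}+e^{-L'}\le2\delta$. Hence
\[
F(T)+2\delta\le e^{C_1TL\sqrt{nL'}}\,\big(F(0)+2\delta\big).
\]
Accuracy and (\ref{eq:tail}) give $F(0)\le\delta$ and $F(T)\ge18\delta$. So $C_1TL\sqrt{nL'}\ge\ln6$, and $L\ge c\sqrt d/(\delta\sqrt{L'})$. Since $L-\Ca\le\ln d+4$, this proves (C).

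\textit{Balancing the weights.} In a general two-time model, $a$, $b$ and $Z$ may vary over any number of orders of magnitude, and (\ref{eq:smooth}) cannot be applied directly. This is remedied by sampling, followed by a form of Sinkhorn's matrix scaling \cite{Sinkhorn}.

Fix a model of capacity at most $\Ca$, a distribution $\mu$ of states, and two distributions of settings $(\psi,M)$ with at most $d$ outcomes. Put $N=\lceil d^8e^{2\Ca}\rceil$. \textit{Then there are non-negative weights $\alpha_j(\psi)$ and $\beta_{jk}(M)$, $1\le j\le N$, such that}
\begin{equation}\label{eq:normal}
\sum_j\alpha_j=1,\qquad\sum_{j,k}\beta_{jk}=1,\qquad\int\alpha_j\,d\mu=\frac1N,
\end{equation}
\textit{and the outcome distribution proportional to $\sum_j\alpha_j\beta_{jk}$ is within $3/d^2$ of the original one in $\ell^1$ norm, outside a set of settings of probability at most $e^{-d}$ under each of the two distributions.}

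For the proof, draw $\lambda_1,\dots,\lambda_N$ independently from $\pi$, and put $a_j=a(\psi,\lambda_j)$ and $b_{jk}=b(M,k,\lambda_j)$. For a fixed setting, the variables $a_jb_{jk}/Z$ lie in $[0,e^{\Ca}]$ and have mean $P(k|\psi,M)$. By Hoeffding's inequality their averages over $j$ are within $d^{-3}$ of these means for all $k$, except with probability $2de^{-2d^2}$. By Fubini's theorem, some sample has this property outside a set of settings of probability at most $4de^{-2d^2}$ under each distribution. Outside that set, the normalized outcome distribution has $\ell^1$ error at most $2/d^2$.

Multiplying all the $a_j$ by a positive function of $\psi$ does not alter the outcome distribution, so one may assume $a_j\le1$. Now add a constant $\epsilon>0$ to every $a_j$ and $b_{jk}$. Outside the exceptional set the outcome distribution converges pointwise as $\epsilon\to0$. A small enough $\epsilon$ therefore leaves the error below $3/d^2$, with exceptional probability at most $e^{-d}$.

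The function $\int\ln(\sum_je^{\theta_j}a_j)\,d\mu$ is at least $\max_j\theta_j+\ln\epsilon$, so it has a minimum on the hyperplane $\sum_j\theta_j=0$. At the minimum, the functions
\[
\alpha_j=\frac{e^{\theta_j}a_j}{\sum_ie^{\theta_i}a_i}
\]
have equal $\mu$-averages. Take $\beta_{jk}$ proportional to $e^{-\theta_j}b_{jk}$, normalized to sum to one. Then (\ref{eq:normal}) holds. The products $\alpha_j\beta_{jk}$ differ from $a_jb_{jk}$ by a factor independent of $j$ and $k$, which completes the proof. Below, $\beta_j$ means $\sum_k\beta_{jk}$.

\textit{General two-time models.} Put $L=L'=\lfloor c_2(n/\delta^2)^{1/3}\rfloor$. Since $\delta\ge1/d$, one has $L\le3c_2n$. A small universal $c_2$ therefore ensures
\begin{equation}\label{eq:choice}
L\le\min\{c_1n,\,n/13\},\qquad C_1TL^{3/2}\sqrt n\le\ln2,\qquad C_1L^{3/2}/\sqrt n\le L/4 .
\end{equation}
Suppose that a $\delta$-accurate model has capacity at most $L/100$. Balance it, with $\mu$ uniform on $S^{3n-1}$ and the distributions $\mathcal D_0$ and $\mathcal D_T$. As $L\ge cd^{1/3}$, one has $N\le e^{L/20}$. Define
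\[
F(t)=\sum_j[e^{t\Delta}\alpha_j,\beta_{j,\mathrm{yes}}],\qquad Z(t)=\sum_j[e^{t\Delta}\alpha_j,\beta_j].
\]
By (\ref{eq:normal}) the terms $\rho$ add up to at most $3e^{-L}$. Summing over $j$ shows that (\ref{eq:smooth}) holds for both $F$ and $Z$ with $\rho=3e^{-L}$.

First, $Z(0)$ cannot be too small. The logarithmic Sobolev inequality on $S^{3n-1}$ \cite{MW} implies the reverse hypercontractive inequality $\|e^{t\Delta}\alpha\|_{-1}\ge\|\alpha\|_{1/2}$ whenever $e^{2(3n-1)t}\ge4$ \cite{BGL}. Apply this at $t=1/n$, together with the reverse H\"older inequality for the function $x\mapsto\E_{\mathcal D_0}[\beta|x]$. For weights in $[0,1]$ the result is
\[
[e^{\Delta/n}\alpha,\beta]\ge(\bar\alpha\bar\beta)^2 .
\]
Some $j$ has $\bar\beta_j\ge1/N$, so $Z(1/n)\ge N^{-4}\ge e^{-L/5}$. Then (\ref{eq:smooth}) and the last condition in (\ref{eq:choice}) give
\begin{equation}\label{eq:Z0}
Z(0)\ge e^{-L/4}e^{-L/5}-3e^{-L}\ge e^{-L/2}.
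\end{equation}

Second, the balanced model has error at most $2\delta$ outside sets of probability $e^{-L}$, and $\sum_j\alpha_j\beta_j\le1$ everywhere. Together with (\ref{eq:tail}), this gives
\[
F(0)\le2\delta Z(0)+e^{-L},\qquad F(T)\ge18\delta\big(Z(T)-2e^{-L}\big).
\]
But by (\ref{eq:smooth}) and the middle condition in (\ref{eq:choice}),
\[
F(T)\le2F(0)+3e^{-L},\qquad Z(T)\ge\tfrac12\big(Z(0)-3e^{-L}\big).
\]
These four inequalities imply $5\delta Z(0)\le(5+63\delta)e^{-L}\le6e^{-L}$. In view of (\ref{eq:Z0}) and $\delta\ge1/d$, this forces $e^{L/2}\le2d$, which is false for large $d$. This proves (B).

\textit{Complete measurements.} The last bound extends Montanaro's theorem \cite{Montanaro} to two-time models. Like his proof, it builds on the chain-rule argument of Chakrabarti and Regev \cite{CR}. It uses the test function
\begin{equation}
h(z)=3e^{-2|z|^2}-2e^{-|z|^2/2}+\tfrac49,\qquad|h|\le2 .
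\end{equation}
For a standard complex Gaussian variable $\xi$ and any $v\in\mathbb C$, direct integration gives
\begin{equation}\label{eq:test}
\E\,h(v+\xi)=\left(e^{-|v|^2/3}-\tfrac23\right)^2\ge0,\qquad\E\,|\xi|^2h(\xi)=-\tfrac19 .
\end{equation}

Let $\eta>0$ be small. Suppose that $\psi$ and $e$ are independent unit vectors in $\mathbb C^d$, each with density at most $e^{\eta d}$ relative to the uniform measure. The first relation in (\ref{eq:test}) then implies
\begin{equation}\label{eq:CR}
\E\,h\big(\sqrt d\,\langle e,\psi\rangle\big)\ge-C\eta^{1/4}-o(1)\qquad(d\to\infty).
\end{equation}
To prove this, multiply $\psi$ by the length of an independent standard Gaussian vector. The resulting vector $g$ has relative entropy at most $\eta d$ with respect to $\gamma$. Since $|h(sz)-h(z)|\le C|\ln s|$, replacing $\sqrt d\,\psi$ by $g$ changes the mean by $o(1)$.

Take $K=\lfloor\sqrt\eta\,d\rfloor$ independent copies $e_1,\dots,e_K$ of $e$. The Gram--Schmidt process gives $e_i=u_i+s_if_i$, with orthonormal $f_i$, with $u_i$ in the span of the earlier vectors, and with $s_i=(1-|u_i|^2)^{1/2}$. For a uniform unit vector, the length of its projection on a fixed subspace of dimension at most $K$ is $1$-Lipschitz, with mean at most $\eta^{1/4}$. Concentration and the density bound therefore give
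\[
\E(1-s_i)\le\E|u_i|^2\le C\sqrt\eta+o(1).
\]
Now fix the $e_i$, and consider the law of $\langle f_i,g\rangle$ given the earlier such coordinates. By the chain rule, the mean relative entropies of these $K$ conditional laws with respect to that of $\xi$ sum to at most $\eta d$. By Pinsker's inequality, their average total-variation distance from it is at most $\sqrt{\eta d/2K}\le C\eta^{1/4}$. The earlier coordinates determine $v_i=\langle u_i,g\rangle$. On average over $i$, the mean of $h(\langle e_i,g\rangle)$ is thus within $C\eta^{1/4}$ of the mean of $h(v_i+s_i\xi)$. As $h$ is Lipschitz, (\ref{eq:test}) gives (\ref{eq:CR}).

Finally, take a model as in (D) and balance it for independent, uniformly distributed states $\psi$ and bases $M=(e_1,\dots,e_d)$. Suppose that $dN^2\le e^{\eta d}$. Let $Q$ be the distribution of $(\psi,M,j,k)$ with density $N\alpha_j(\psi)\beta_{jk}(M)$, which is normalized by (\ref{eq:normal}). Consider the mean of $h(\sqrt d\langle e_k,\psi\rangle)$ under $Q$.

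Given $j$, the vectors $\psi$ and $e_k$ are independent, with densities at most $N$ and $d/Q(j)$. The indices with $Q(j)<N^{-2}$ have total probability at most $1/N$. So by (\ref{eq:CR}) the mean is at least $-C\eta^{1/4}-o(1)$.

On the other hand, given $(\psi,M)$, the outcome $k$ follows the balanced model. Its Born-rule counterpart is
\[
\sum_k|\langle e_k,\psi\rangle|^2\,h\big(\sqrt d\,\langle e_k,\psi\rangle\big).
\]
This is a $C$-Lipschitz function of $\psi$, because $|z|^2(h(z)-\frac49)$ has bounded gradient. By (\ref{eq:test}) its uniform mean tends to $-1/9$. It therefore exceeds $-1/10$ with uniform probability at most $2e^{-cd}$. Under $Q$ the settings have density at most $N$, so for small $\eta$ both this event and the exceptional set of the balanced model have $Q$-probability $o(1)$. A total-variation error of $1/100$ changes the mean of $h$ by at most $4/100$. The mean under $Q$ is thus at most $-6/100+o(1)$.

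For a small universal $\eta$ these two estimates conflict. Hence $dN^2>e^{\eta d}$, so $\Ca\ge cd$, which proves (D).

\section{Lessons for Realistic Field Models}

The first lesson supports the proposal of \cite{Wharton10}. A classical field with Gaussian noise, driven at one boundary and damped at the other, yields the Born rule for arbitrary measurements. Its contextuality has a definite benefit. Whenever $\delta d$ is large, the field reaches accuracy $\delta$ with a capacity that no IBC-only model can match, whatever variables that model uses.

The second lesson is a limit on the same proposal. For $r$ qubits, $d=2^r$. A two-time model must then carry at least $c\,2^{r/3}$ bits to answer arbitrary yes/no questions, and $c\,2^r$ bits to reproduce arbitrary complete measurements. The linear scaling suggested in \cite{Circuits} therefore cannot hold for all circuits in any model of the form (\ref{eq:model}) with bounded capacity per qubit. Needing to be ready for only one measurement makes the field smaller, but leaves it exponentially large.

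The scope of these statements should be kept in mind. Typical states and measurements require exponentially many gates, and the lower bounds say nothing about short circuits. They also do not constrain variables of unlimited precision, or probability rules that fail to factorize across a time slice. The Gaussian model has one mode per level, so it lives in ordinary space only for a single particle. Its capped version uses a global cutoff on the boundary weights. The rule that exactly one detector fires is part of its FBC, and has not been derived.

One quantitative question also remains. For $m$-outcome measurements at a small fixed total-variation error, the Gaussian model has capacity $O((dm^2)^{1/3})$ when $m\le d$. Results (B) and (D) show that this is optimal for bounded $m$ and for $m=d$. Whether it is optimal in between is left open.

\end{document}
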